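\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{\textbf{The sharp Bishop inequality for K\"ahler manifolds: large radii and large volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compare geodesic balls of a K\"ahler manifold with those of $\PP^n$, assuming only a lower bound on Ricci curvature. We prove the sharp volume inequality, with rigidity, for radii in an explicit interval ending at the diameter of $\PP^n$. If the total volume is within an explicit amount of the maximum, we prove it for all radii.
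\end{abstract}

\section{Introduction}

On a Fano manifold $X$, let $R(X)$ be the supremum of the numbers $t$ such that some K\"ahler metric $\omega\in 2\pi c_1(X)$ has $\Ric(\omega)\ge t\omega$. Li \cite{Li} computed $R(X)$ for toric Fano manifolds. This note is about what such a lower bound says about the metric itself.

After rescaling, we consider a compact connected K\"ahler manifold $(X,g,\omega)$ of complex dimension $n\ge2$ with
\begin{equation}\label{ric}
\Ric(g)\ge 2(n+1)g .
\end{equation}
Equality holds for the Fubini--Study metric of holomorphic sectional curvature $4$ on $\PP^n$. That metric has diameter $\pi/2$, and its balls of radius $r\le\pi/2$ have volume
\[
V(r)=\frac{\pi^n}{n!}\sin^{2n}r .
\]
Bishop's theorem compares $X$ with a round sphere, so it is never sharp here. The natural question is whether \eqref{ric} implies
\begin{equation}\label{bishop}
\Vol\, B(p,r)\le V(r)\qquad\mbox{for all } p\in X,\ 0<r\le\pi/2 .\tag{$*$}
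\end{equation}

The total volume is well understood. Fujita \cite{F}, for Einstein metrics, and Zhang \cite{Z}, in general, proved $\Vol(X)\le V(\pi/2)$. Li--Miao--Zhang \cite{LMZ}, sharpening a theorem of Y.~Liu in \cite{Z}, proved

\medskip
\noindent\textbf{Fact}: If \eqref{ric} holds and $X$ is not biholomorphic to $\PP^n$, then $\Vol(X)\le 2\left(\frac{n}{n+1}\right)^nV(\pi/2)$.
\medskip

Less is known about balls. Inequality \eqref{bishop} holds under a lower bound on the bisectional curvature (Li--Wang \cite{LW}), or on the holomorphic sectional curvature (Ge--Zhang \cite{GZ}). Under \eqref{ric} alone, G.~Liu \cite{Liu} proved it for real analytic metrics and radii that are small in terms of the metric. He also showed that the corresponding pointwise Laplacian comparison is false, so the usual proof is not available. Xiao--Zhou \cite{XZ} proved a sharp comparison under \eqref{ric} for domains built from a Green function. As they point out, the volumes of their domains do not bound those of geodesic balls.

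Put
\[
\varepsilon_n=\frac{1}{1500\,(n+1)^2\log(n+1)} .
\]
We prove the following.

\begin{thm}\label{main}
Let $X$ satisfy \eqref{ric}, and let $0<r<\pi/2$. Assume that
\[
\mbox{\rm (a)}\quad \sin^{2n}r\ge1-\varepsilon_n,\qquad\mbox{or}\qquad
\mbox{\rm (b)}\quad \Vol(X)\ge(1-\varepsilon_n)V(\pi/2).
\]
Then $\Vol\,B(p,r)\le V(r)$ for every $p\in X$. Equality holds if and only if $B(p,r)$ is holomorphically isometric to the Fubini--Study ball of radius $r$.
\end{thm}

\begin{rem}
In case (a) the manifold is arbitrary, and in case (b) the radius is arbitrary. We do not prove \eqref{bishop} when both (a) and (b) fail, so the general question is not settled here.
\end{rem}

\begin{rem}
Datar--Seshadri--Song \cite{DSS} showed that almost maximal volume makes $X$ Gromov--Hausdorff close to $\PP^n$. That gives \eqref{bishop} only up to an error. Condition (b) gives no lower bound on the holomorphic sectional curvature, even for toric metrics (Example \ref{ex1}).
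\end{rem}

The first part of the proof applies to all manifolds and all radii, and reduces \eqref{bishop} to a topological question. For $x\in B(p,r)$, let $K_x$ be the set of $H^1$ paths $\gamma:[0,1]\to X$ from $p$ to $x$ with energy
\[
E(\gamma)=\int_0^1|\gamma'|^2dt\le r^2 ,
\]
with the topology of uniform convergence. For two nearby paths $\gamma_0,\gamma_1$, let $s\mapsto\Gamma(s,t)$ be the short geodesic from $\gamma_0(t)$ to $\gamma_1(t)$, and set
\[
A(\gamma_0,\gamma_1)=2\int_0^1\!\!\int_0^1\omega(\partial_s\Gamma,\partial_t\Gamma)\,ds\,dt .
\]
An \emph{area function} on $K_x$ is a function $\cA:K_x\to\RR$ such that every $\gamma_0\in K_x$ has a neighborhood on which $\cA(\gamma)-\cA(\gamma_0)=A(\gamma_0,\gamma)$. Let
\[
Z(p,r)=\{x\in B(p,r):\ K_x\mbox{ has no area function}\}.
\]
For instance, $x\in Z(p,r)$ if a smooth loop in $K_x$ sweeps out a sphere of nonzero symplectic area.

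\begin{thm}\label{general}
Let $X$ be a complete K\"ahler manifold, let $0<r<\pi/2$, and assume \eqref{ric} on $B(p,r)$. Then $B(p,r)\setminus Z(p,r)$ is contained in a measurable set of volume at most $V(r)$. If $Z(p,r)$ is empty and $\Vol\,B(p,r)=V(r)$, then $B(p,r)$ is holomorphically isometric to the Fubini--Study ball.
\end{thm}

To prove Theorem \ref{general} we replace the exponential map by a map built from trajectories of the K\"ahler magnetic field. Its Jacobian does satisfy a pointwise bound that is sharp for $\PP^n$. To deduce Theorem \ref{main} we show that $Z(p,r)$ is empty. This comes from a subsolution of $\Delta+(2n+1)$, which must be small because the first eigenvalue of $X$ is at least $4(n+1)$.

Two earlier ideas lie behind Theorem \ref{general}. One is to apply Bishop's theorem on the Sasakian circle bundle, as Gauntlett--Martelli--Sparks--Yau \cite{GMSY} did for the total volume. The other is the bound of Hotelling \cite{H} and Naiman \cite{N} for a tube around a curve in a sphere; here the curve is the fibre over $p$. For magnetic trajectories in comparison geometry, see \cite{Ad} and \cite{As}.

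\section{Consequence of Bishop's theorem one dimension higher}

We use the convention $\omega(u,v)=g(Ju,v)$. Let $U$ be a K\"ahler manifold on which $2\omega=d\alpha$. On $U\times\RR$, with last coordinate $\theta$, put
\begin{equation}\label{lift}
\eta=d\theta-\alpha,\qquad \tilde g=g+\eta^2,\qquad \xi=\partial_\theta .
\end{equation}
We identify tangent vectors of $U$ with their lifts to $\ker\eta$. By O'Neill's formulas \cite[Chapter 9]{Be}, the curvature of $\tilde g$ at a point is determined by $g$, $J$ and the curvature of $g$ at the point below. For orthonormal $u,v\in TU$,
\begin{equation}\label{oneill}
\begin{gathered}
\widetilde{\Ric}(u,u)=\Ric(u,u)-2,\qquad \widetilde{\Ric}(u,\xi)=0,\qquad \widetilde{\Ric}(\xi,\xi)=2n,\\
\widetilde{\sec}(u,v)=\sec(u,v)-3\,\omega(u,v)^2 .
\end{gathered}
\end{equation}
So \eqref{ric} gives $\widetilde{\Ric}\ge2n\,\tilde g$, which is the bound of the unit sphere $S^{2n+1}$.

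A path $\tilde\gamma=(\gamma,\theta)$ has energy $\int|\gamma'|^2+(\theta'-\alpha(\gamma'))^2$. By the first variation, it is a geodesic if and only if $k=\eta(\tilde\gamma')$ is constant and
\begin{equation}\label{mag}
\nabla_{\gamma'}\gamma'=2k\,J\gamma' .
\end{equation}

Equation \eqref{mag} does not involve $\alpha$, so it makes sense on $X$. Fix $p$ and $r$ as in Theorem \ref{general}, and let $D=\{v\in T_pX:|v|<r\}$. For $v\in D$, let $\gamma_v$ be the solution of \eqref{mag} with
\[
\gamma_v(0)=p,\qquad\gamma_v'(0)=v,\qquad k=\sqrt{r^2-|v|^2} .
\]
It has constant speed $|v|$, so $\gamma_v([0,1])\subset B(p,r)$. Define the smooth map
\[
\Phi:D\to B(p,r),\qquad\Phi(v)=\gamma_v(1).
\]

The \textbf{first step} is to reach the points of $B(p,r)\setminus Z(p,r)$ by $\Phi$. Let $N=\{p\}\cup\exp_p(\partial D)$. This set has measure zero.

\begin{prop}\label{exist}
Let $x\in B(p,r)\setminus N$, and let $\cA$ be an area function on $K_x$. Then
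\[
\Theta(\gamma)=\cA(\gamma)+\sqrt{r^2-E(\gamma)}
\]
attains its maximum on $K_x$. Every maximizer equals $\gamma_v$ for some $v\in D\setminus\{0\}$.
\end{prop}

\begin{proof}
The energy is lower semicontinuous under uniform convergence, so $K_x$ is compact by the Arzel\`a--Ascoli theorem. Paths in $K_x$ have length at most $r$. Hence $|A(\gamma_0,\gamma_1)|\le C\sup_td(\gamma_0(t),\gamma_1(t))$, and $\cA$ is continuous. Thus $\Theta$ is upper semicontinuous and has a maximizer $\gamma$.

Let $Y$ be an $H^1$ vector field along $\gamma$ vanishing at both ends, and put $\gamma_s=\exp_\gamma(sY)$. Then
\begin{equation}\label{var}
\begin{aligned}
A(\gamma,\gamma_s)&=-2s\int_0^1\langle Y,J\gamma'\rangle dt+o(s),\\
E(\gamma_s)&=E(\gamma)+2s\int_0^1\langle\nabla_{\gamma'}Y,\gamma'\rangle dt+o(s).
\end{aligned}
\end{equation}
Suppose $E(\gamma)=r^2$. Since $x\notin N$, the path $\gamma$ is not a geodesic. So we can choose $Y$ with $E(\gamma_s)\le r^2-s$ for small $s>0$. Then $\Theta(\gamma_s)\ge\Theta(\gamma)+\sqrt s-Cs$, a contradiction.

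Hence $k=\sqrt{r^2-E(\gamma)}$ is positive, and $\gamma_s\in K_x$ for every $Y$ and small $|s|$. By \eqref{var},
\[
\int_0^1\big(\langle\nabla_{\gamma'}Y,\gamma'\rangle+2k\langle Y,J\gamma'\rangle\big)dt=0 .
\]
So $\gamma$ is a weak solution of \eqref{mag}, and therefore a smooth one. Its speed is constant, so $v=\gamma'(0)$ satisfies $|v|^2=E(\gamma)=r^2-k^2$. Finally $v\ne0$ because $x\ne p$.
\end{proof}

Let $\cM\subset D$ be the set of all vectors $v$ obtained in Proposition \ref{exist}, as $x$ and $\cA$ vary. Then
\begin{equation}\label{cover}
B(p,r)\setminus Z(p,r)\subset\Phi(\cM)\cup N .
\end{equation}
The \textbf{second step} is to bound the Jacobian of $\Phi$ on $\cM$.

\begin{prop}\label{jac}
For $v\in\cM$,
\begin{equation}\label{jacbound}
|\det d\Phi(v)|\le\left(\frac{\sin r}{r}\right)^{2n}.
\end{equation}
If equality holds, then along $\gamma_v$ every plane containing $\gamma_v'+k\xi$ has $\widetilde{\sec}=1$.
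\end{prop}

\begin{proof}
The path $\gamma=\gamma_v$ is an immersion. Extend it slightly and take a thin disc bundle $U$ in its normal bundle. Then $U$ is contractible and is immersed in $X$ by the normal exponential map. Pull the K\"ahler structure back to $U$, write $2\omega=d\alpha$ there, and form the metric \eqref{lift}. Let $\tilde\gamma$ be the geodesic from $(p,0)$ with initial velocity $v+k\xi$. It lies over $\gamma$, has length $r$, and ends at height
\[
\theta_1=\int_\gamma\alpha+k .
\]

Consider a smooth path $\tilde\sigma=(\sigma,\theta)$ that is $C^1$-close to $\tilde\gamma$ and has the same endpoints. The image of $\sigma$ in $X$ belongs to $K_x$, where $x=\gamma(1)$. By Stokes' theorem, $\cA(\sigma)-\cA(\gamma)=\int_\sigma\alpha-\int_\gamma\alpha$. So the inequality $\Theta(\sigma)\le\Theta(\gamma)$ says
\[
\int_0^1\eta(\tilde\sigma')dt=\theta_1-\int_\sigma\alpha\ \ge\ \sqrt{r^2-E(\sigma)} .
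\]
By the Cauchy--Schwarz inequality, the energy of $\tilde\sigma$ is at least
\[
E(\sigma)+\Big(\int_0^1\eta(\tilde\sigma')dt\Big)^2\ge r^2 .
\]
Thus $\tilde\gamma$ is a local minimizer of energy, and it has no conjugate point at times in $(0,1)$.

Near $v$, the map $\Phi$ is the composition of three maps.
\begin{enumerate}
\item The graph map $w\mapsto w+\sqrt{r^2-|w|^2}\,\xi$ into the sphere of radius $r$. Its Jacobian at $v$ is $r/k$.
\item The exponential map of $\tilde g$, restricted to this sphere. By the Gauss lemma, its differential takes values in $\tilde\gamma'(1)^\perp$. Since $\widetilde{\Ric}\ge2n\,\tilde g$ along $\tilde\gamma$ and there is no earlier conjugate point, Bishop's comparison bounds its Jacobian by $(\sin r/r)^{2n}$. Equality forces every plane containing $\tilde\gamma'$ to have curvature $1$.
\item The projection to $U$. On $\tilde\gamma'(1)^\perp$ its Jacobian is $\langle\tilde\gamma'(1)/r,\xi\rangle=k/r$, because $k$ is constant along $\tilde\gamma$.
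\end{enumerate}
The first and third factors cancel, and both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By continuity, \eqref{jacbound} holds on the closure $\overline{\cM}$ of $\cM$ in $D$. The area formula gives
\begin{equation}\label{area}
\Vol\,\Phi(\overline{\cM})\le\int_{\overline{\cM}}|\det d\Phi|\le\frac{\pi^nr^{2n}}{n!}\left(\frac{\sin r}{r}\right)^{2n}=V(r).
\end{equation}
Together with \eqref{cover}, this proves the first statement.

Now assume $Z(p,r)=\emptyset$ and $\Vol\,B(p,r)=V(r)$. Then equality holds throughout \eqref{area}. So $\cM$ is dense in $D$, and by continuity \eqref{jacbound} is an equality on all of $D$.

Let $v\in\cM$ tend to a point of $\partial D$. Then $k\to0$, and $\gamma_v$ converges smoothly to a geodesic of $X$. Every geodesic of length $r$ from $p$ arises in this way. Let $e$ be its unit tangent. Proposition \ref{jac} and \eqref{oneill} give
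\[
\sec(e,u)=1+3\,\omega(e,u)^2\qquad\mbox{for all unit vectors } u\perp e .
\]
Since $J$ is parallel, the Jacobi equation along each such geodesic is that of $\PP^n$. Hence $\exp_p^*g$ is the Fubini--Study metric on $D$ in normal coordinates, and $\exp_p$ is a local isometry from the model ball onto $B(p,r)$. It is injective because the two volumes agree. It is holomorphic because both complex structures are parallel and they agree at the center.
\end{proof}

\section{Proof of Theorem \ref{main}}

If (a) holds and (b) fails, then $\Vol\,B(p,r)\le\Vol(X)<V(r)$. So we may assume (b). Since $2(\frac n{n+1})^n\le\frac89<1-\varepsilon_n$, the Fact in the introduction shows that $X$ is biholomorphic to $\PP^n$. Write $[\omega]=\beta[\omega_{FS}]$. Then
\begin{equation}\label{beta}
\Vol(X)=\beta^nV(\pi/2),\qquad 1-\varepsilon_n\le\beta^n\le1 .
\end{equation}
If $\sin^2r>\beta$, then again $\Vol(X)<V(r)$. In view of Theorem \ref{general}, it remains to prove

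\begin{prop}\label{empty}
If $\sin^2r\le\beta$, then $Z(p,r)$ is empty.
\end{prop}

\begin{proof}
The integral of $2\omega$ over a line is $2\pi\beta$. So there is a principal $\RR/2\pi\beta\mathbb{Z}$-bundle $S\to X$ with a connection form $\eta$ such that $d\eta=-2\omega$. Give $S$ the metric $\tilde g=g+\eta^2$, which is locally \eqref{lift}. Put $m=2n+1=\dim S$. Then
\[
\widetilde{\Ric}\ge(m-1)\tilde g,\qquad\Vol(S)=2\pi\beta\,\Vol(X)=(1-\delta)\Vol(S^m),
\]
where $\delta=1-\beta^{n+1}$.

Fix $\tilde p\in S$ over $p$, and let $h=\cos d(\tilde p,\cdot)$. By the Laplacian comparison theorem, $\Delta h+mh\ge0$ on $S$ as distributions. Let $u(x)$ be the average of $h$ over the fibre $S_x$. The circle acts by isometries and its orbits have constant length. So $u$ is a Lipschitz function on $X$, and
\begin{equation}\label{sub}
F:=\Delta u+mu\ge0
\end{equation}
is a nonnegative measure. Let $\mu$ be the mean value of $u$ on $X$. Integrating \eqref{sub} gives $\mu\ge0$. We make three claims.

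\begin{claim}\label{c1}
If $x\in Z(p,r)$, then $u(x)\ge\cos r$.
\end{claim}
\begin{claim}\label{c2}
$\sup_Xu\le8(n+1)\mu$.
\end{claim}
\begin{claim}\label{c3}
$(1-\delta)\mu\le\delta\sqrt{\log(1/\delta)/(n+1)}$, where the right side is $0$ if $\delta=0$.
\end{claim}

Let us first see that the claims imply the proposition. If $\beta=1$, they give $u\le0<\cos r$, so $Z(p,r)$ is empty. Let $\beta<1$. By \eqref{beta},
\[
\delta\le1-(1-\varepsilon_n)^{3/2}\le\tfrac32\varepsilon_n=\frac1{1000(n+1)^2\log(n+1)}=:\delta_0 .
\]
For $n\ge2$ we have $\log(1/\delta_0)\le9\log(n+1)$. The function $\delta\log(1/\delta)$ is increasing on $(0,\delta_0]$. Hence
\[
64(n+1)^2\,\delta\log(1/\delta)\le0.576<(1-\delta)^2 .
\]
Claims \ref{c2} and \ref{c3} now give
\[
\sup_Xu\le\frac{8\delta\sqrt{(n+1)\log(1/\delta)}}{1-\delta}<\sqrt{\frac{\delta}{n+1}}\le\sqrt{1-\beta}\le\cos r .
\]
By Claim \ref{c1}, $Z(p,r)$ is empty.

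\medskip
\noindent\emph{Proof of Claim \ref{c1}.}
For $\gamma\in K_x$, let $H(\gamma)\in S_x$ be the endpoint of the horizontal lift of $\gamma$ starting at $\tilde p$. Identify $S_x$ with $\RR/2\pi\beta\mathbb{Z}$. Stokes' theorem on the strip between two nearby paths gives
\begin{equation}\label{hol}
H(\gamma)-H(\gamma_0)\equiv A(\gamma_0,\gamma)\pmod{2\pi\beta}.
\end{equation}
In particular $H$ is continuous.

Suppose $H$ omits a point of $S_x$. Cutting the circle at that point, we lift $H$ to a continuous function $\cA:K_x\to\RR$. By \eqref{hol}, the number $\cA(\gamma)-\cA(\gamma_0)-A(\gamma_0,\gamma)$ lies in $2\pi\beta\mathbb{Z}$. It tends to $0$ as $\gamma\to\gamma_0$, so it vanishes near $\gamma_0$. Thus $\cA$ is an area function.

So $H$ is onto when $x\in Z(p,r)$. The horizontal lifts have length at most $r$. Hence all of $S_x$ is within distance $r$ of $\tilde p$, and $h\ge\cos r$ on $S_x$.

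\medskip
\noindent\emph{Proof of Claim \ref{c2}.}
We take all heat kernels with respect to the volume measure normalized to have mass one. We use two known estimates.
\begin{enumerate}
\item[(i)] (B\'erard--Gallot; see \cite{BBG} and \cite[Chapter V]{B}.) On a closed $m$-manifold with $\Ric\ge m-1$, the heat kernel on the diagonal is at most the heat trace of the unit sphere $S^m$.
\item[(ii)] (Lichnerowicz; see \cite[Lemma 5.1]{XZ} for a proof.) On a compact K\"ahler manifold with $\Ric\ge\rho g$, $\rho>0$, the first positive eigenvalue of $-\Delta$ is at least $2\rho$. For $X$ this bound is $\lambda:=4(n+1)=2(m+1)$.
\end{enumerate}
The eigenvalues of $S^m$ are $j(j+m-1)\ge jm$, with multiplicities at most $\binom{m+j}{j}$. Define $\tau$ by $e^{m\tau}=2(m+1)$. The heat trace of $S^m$ at time $\tau$ is then at most
\[
\sum_{j\ge0}\binom{m+j}{j}e^{-jm\tau}=\Big(1-\frac1{2(m+1)}\Big)^{-(m+1)}\le2 .
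\]
By (i) and the Cauchy--Schwarz inequality, the heat kernel of $S$ at time $\tau$ is at most $2$ everywhere. The heat kernel $k_t$ of $X$ is its average over a fibre, so $k_\tau\le2$. Expanding in eigenfunctions and using (ii), we get for $t\ge\tau$
\begin{equation}\label{mix}
|k_t(x,y)-1|\le\big(k_t(x,x)-1\big)^{\frac12}\big(k_t(y,y)-1\big)^{\frac12}\le e^{-\lambda(t-\tau)} .
\end{equation}

Let $P_t=e^{t\Delta}$ on $X$. The measure $F$ is nonnegative and has normalized mass $m\mu$. So $P_tF\ge0$ for all $t>0$, and \eqref{mix} gives
\[
P_tF\ge m\mu\big(1-e^{-\lambda(t-\tau)}\big)\qquad\mbox{for } t\ge\tau .
\]
Since $\partial_t(e^{mt}P_tu)=e^{mt}P_tF$, for $T>\tau$ we obtain
\begin{align*}
u&=e^{mT}P_Tu-\int_0^Te^{mt}P_tF\,dt\\
&\le e^{mT}P_Tu-\mu\big(e^{mT}-e^{m\tau}\big)+\frac{m}{\lambda-m}\,\mu e^{m\tau}\\
&=e^{mT}(P_Tu-\mu)+\frac{\lambda}{\lambda-m}\,\mu e^{m\tau}.
\end{align*}
As $T\to\infty$, the first term tends to $0$ by \eqref{mix}, because $\lambda>m$. Also $\lambda/(\lambda-m)\le2$. Hence $u\le2\mu e^{m\tau}=8(n+1)\mu$.

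\medskip
\noindent\emph{Proof of Claim \ref{c3}.}
The number $\mu$ is also the mean value of $h$ on $S$. Use polar coordinates $(\varrho,e)$ at $\tilde p$, and the same coordinates at a point of $S^m$. Let $w(\varrho,e)$ be the polar volume density of $S$ divided by $\sin^{m-1}\varrho$, and put $w=0$ beyond the cut locus. By Bishop's theorem, $w$ is a function on $S^m$ with values in $[0,1]$. Let $\sigma$ be the normalized measure of $S^m$. Then
\[
\int(1-w)\,d\sigma=\delta,\qquad(1-\delta)\mu=\int w\cos\varrho\,d\sigma=\int(1-w)(-\cos\varrho)\,d\sigma .
\]
This settles the case $\delta=0$. Let $\delta>0$. The odd moments of $\cos\varrho$ vanish, and
\[
\int\cos^{2j}\varrho\,d\sigma=\frac{1\cdot3\cdots(2j-1)}{(m+1)(m+3)\cdots(m+2j-1)} .
\]
Therefore $\int e^{-s\cos\varrho}d\sigma\le e^{s^2/(4(n+1))}$. Jensen's inequality for the probability measure $(1-w)\sigma/\delta$ gives, for $s>0$,
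\[
s\,\frac{(1-\delta)\mu}{\delta}\le\log\Big(\frac1\delta\int e^{-s\cos\varrho}d\sigma\Big)\le\log\frac1\delta+\frac{s^2}{4(n+1)} .
\]
Take $s=2\sqrt{(n+1)\log(1/\delta)}$. This proves the last claim, and with it Proposition \ref{empty} and Theorem \ref{main}.
\end{proof}

\section{Examples}

\begin{exmp}\label{ex1}
Condition (b) allows toric metrics with arbitrarily negative holomorphic sectional curvature. In an affine chart of $\PP^n$, take the harmonic polynomial
\[
P=|z_1|^4-4|z_1|^2|z_2|^2+|z_2|^4 .
\]
Fix $M\ge1$ and a small $\epsilon>0$. Choose a smooth $\psi:\RR\to[0,M]$ that equals $M$ near $-\infty$, vanishes on $[0,\infty)$, and has its first four derivatives bounded by $\epsilon$. For large $T$ put
\[
\omega'=\omega_{FS}+\tfrac{\sqrt{-1}}2\,\partial\bar\partial\big(\psi(T+\log|z|)\,P\big).
\]
The metric changes by $O_M(|z|^2)$, and only where $|z|\le e^{-T}$. Since $P$ is harmonic, the Ricci form changes there by $O(\epsilon)+O_M(|z|^2)$. So for large $T$ the metric $(1-C\epsilon)\omega'$ satisfies \eqref{ric}, with $C=C(n)$. For small $\epsilon$ it also satisfies (b), so all its balls obey \eqref{bishop}. On the other hand, the holomorphic sectional curvature of $\omega'$ at the origin, in the direction of $z_1$, is $4-8M$.
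\end{exmp}

\begin{exmp}
Since $R(\PP^n)=1$, the continuity equation
\[
\Ric(\omega_t)=t\omega_t+(1-t)\omega
\]
on $\PP^n$ is solvable for all $0\le t<1$ and every K\"ahler form $\omega\in2\pi c_1(\PP^n)$. The metric $\frac{t}{2(n+1)}\omega_t$ satisfies \eqref{ric}, with $\beta=t$. So it satisfies \eqref{bishop} as soon as $t\ge1-\varepsilon_n/n$. This threshold does not depend on $\omega$.
\end{exmp}

\begin{exmp}
The set $Z(p,r)$ need not be empty. Fix $r$, and give $\PP^n$ the metric $\beta g_{FS}$ with $\beta$ small. For every $x$ there is a loop of paths from $p$ to $x$, of energy $O(\beta)$, that sweeps out the class of a line. An area function would change by $2\pi\beta$ around this loop. Hence $Z(p,r)=X$. Here the ball of radius $r$ has volume less than $V(r)$ simply because $X$ is small, and Theorem \ref{general} gives no information. A proof of \eqref{bishop} in general by this method would have to control the volume of $Z(p,r)$ by the loss in \eqref{area}.
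\end{exmp}

\end{document}
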